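# Short proofs of the Bobkov–Götze bounds for empirical distribution functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov and Götze bounded the distance between the empirical distribution function of a dependent sample and its mean. They treated the $L^1$ metric under a Poincaré inequality and the Kolmogorov metric under a logarithmic Sobolev inequality. We prove both theorems directly from the definitions, each in about a page. The first proof uses no partition, truncation or exponential integrability, and it removes the logarithm from the bound. The second uses no infimum-convolution or transport inequality.

## 1. Introduction

For $y\in\mathbb R^n$ put $F_y(x)=\frac1n\#\{i:y_i\le x\}$. Given a random vector $X$ in $\mathbb R^n$, write $F_n=F_X$ and $F=\mathbb EF_n$. We use the distances
$$W_1(F,G)=\int_{\mathbb R}|F(x)-G(x)|\,dx,\qquad \|F-G\|=\sup_x|F(x)-G(x)|.$$
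For $\sigma>0$, the vector $X$ satisfies $\mathrm{PI}(\sigma^2)$, respectively $\mathrm{LSI}(\sigma^2)$, if
$$\operatorname{Var}g(X)\le\sigma^2\,\mathbb E|\nabla g(X)|^2,\qquad\text{respectively}\qquad \operatorname{Ent}\big(g(X)^2\big)\le2\sigma^2\,\mathbb E|\nabla g(X)|^2,$$
for all bounded smooth $g$ with bounded gradient. Here $\operatorname{Ent}Y=\mathbb E[Y\log Y]-\mathbb EY\log\mathbb EY$.

### Known results

Bobkov and Götze [3] proved two main theorems, with absolute constants $c,C>0$.

- **[3, Theorem 1.1].** Assume $\mathrm{PI}(\sigma^2)$ and $n\ge2$, and let $A=\sigma^{-1}\max_{i,j}|\mathbb EX_i-\mathbb EX_j|$. Then
$$\mathbb EW_1(F_n,F)\le C\sigma\Big(\frac{A+\log n}{n}\Big)^{1/3}.\tag{1}$$

- **[3, Theorem 1.2].** Assume $\mathrm{LSI}(\sigma^2)$ and that $F$ has a density bounded by $M$. Let $\beta=(M^2\sigma^2/n)^{1/3}$. Then, for $r>0$,
$$\mathbb P\{\|F_n-F\|\ge r\}\le\frac4r e^{-c(r/\beta)^3},\qquad \mathbb E\|F_n-F\|\le C\beta\log^{1/3}\Big(1+\frac1\beta\Big).\tag{2}$$

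Their Theorem 7.1 extends (2) to a Lipschitz reference distribution $G$ in place of $F$. Their Theorem 1.3 is the application to Wigner matrices.

Related work treats the semicircle law under a Poincaré inequality [4] and the Lévy distance [7]. Meckes and Meckes [10] bound $W_1$ for spectral measures by chaining and truncation. They assume sub-Gaussian concentration, so their results do not give (1). For Wigner matrices, better rates are known by methods specific to matrices; see the discussion in [10, Section 3]. For (1) and (2) in full generality, the simplest proofs I know of are the original ones.

### Results

**Theorem A.** *Under $\mathrm{PI}(\sigma^2)$, the distribution $F$ has a finite standard deviation $v$, and*
$$\mathbb EW_1(F_n,F)\le4\Big(\frac{\sigma^2v}{n}\Big)^{1/3}\le4\sigma\Big(\frac{A+1}{n}\Big)^{1/3}.$$

For $n\ge2$ we have $A+1\le(A+\log n)/\log2$, so this gives (1) with $C=5$.

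**Theorem B.** *Assume $\mathrm{LSI}(\sigma^2)$. Let $G$ be an $M$-Lipschitz distribution function, and put $\Delta=\|F-G\|$ and $\beta=(M^2\sigma^2/n)^{1/3}$. For all $x\in\mathbb R$, all $r>0$ and either sign,*
$$\mathbb P\{\pm(F_n(x)-G(x))\ge\Delta+r\}\le e^{-\frac16(r/\beta)^3}.\tag{3}$$
*Moreover,*
$$\mathbb P\{\|F_n-G\|\ge\Delta+r\}\le\frac4r e^{-\frac2{27}(r/\beta)^3},\tag{4}$$
$$\mathbb E\|F_n-G\|\le\Delta+5\beta\log^{1/3}\Big(1+\frac1\beta\Big).\tag{5}$$

Inequalities (4) and (5) are Theorem 7.1 of [3] with its stated constants. The case $G=F$ is (2).

### What is new

The main contribution is the two proofs. They use only calculus and basic integration theory.

**The $L^1$ bound.** The proof of (1) in [3] partitions an interval into cells and separates the cells on which $F_n-F$ changes sign. It optimizes the number of cells, and then controls the rest of the line by the exponential integrability theorem of Gromov–Milman and Borovkov–Utev. We replace all of this by one moving average and one application of Cauchy–Schwarz.

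**The Kolmogorov bound.** The proof of (2) in [3] rests on the infimum-convolution theorem of Bobkov, Gentil and Ledoux [2], which comes from hypercontractivity of the Hamilton–Jacobi semigroup. We instead consider the Euclidean distance from $X$ to the bad event. Counting the coordinates that must move shows that its second moment is large. A short differential inequality then shows that the event is unlikely.

The proofs also give slightly more. The $\log n$ in (1) disappears, and the first bound in Theorem A is sharp up to its constant (Section 5). The constant $1/6$ in (3) improves the $2/27$ of [3, Propositions 6.3 and 6.4].

**Credit for the ingredients.** Smoothing followed by a weighted Cauchy–Schwarz inequality (Carlson's inequality) was used for independent samples by Horowitz and Karandikar [6]. The variance estimate (6) below is essentially [3, Corollary 2.4]. The statement of the lemma in Section 3 is a special case of the theorem of [2]. Its direct proof is Herbst's argument for the square of a Lipschitz function [1], run with a negative exponent as in lower-tail bounds for self-bounding functions [5, 9]. All these ingredients are proved below.

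## 2. Proof of Theorem A

The Poincaré inequality gives $\operatorname{Var}X_i\le\sigma^2$. (Apply it to $g(y)=R\tanh(y_i/R)$, write the variance using an independent copy of $X$, and let $R\to\infty$ by Fatou's lemma.) The distribution $F$ is the average of the laws of the $X_i$, whose means differ by at most $A\sigma$. Hence $v^2\le\sigma^2+A^2\sigma^2$, which gives the second inequality of the theorem.

For the first, translate all coordinates by one constant so that a variable $\xi$ with distribution $F$ has mean zero. Put $h=(\sigma^2v/n)^{1/3}$. Comparing both $F_n$ and $F$ with the point mass at $0$ gives $\mathbb EW_1(F_n,F)\le2\mathbb E|\xi|\le2v$. So we may assume $0<h<v$.

Define
$$S(x)=\frac1h\int_x^{x+h}F_n(t)\,dt,\qquad p(x)=\frac{F(x+h)-F(x)}h.$$
For fixed $x$ we have $S(x)=\frac1n\sum_if(X_i)$, where $f(t)=\frac1h\int_t^\infty\mathbf 1_{(x,x+h)}(u)\,du$. The Poincaré inequality therefore gives
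$$\operatorname{Var}S(x)\le\frac{\sigma^2}{n^2h^2}\sum_i\mathbb P\{x<X_i<x+h\}\le\frac{\sigma^2}{nh}\,p(x).\tag{6}$$
(To make $f$ smooth, approximate the indicator from below by nonnegative smooth functions, and pass to the limit.)

The function $S-F_n$ is a sum of $n$ triangles of base $h$ and height $1/n$. So it is nonnegative and has integral $h/2$, and the same holds for its mean $\mathbb ES-F$. By the triangle inequality and (6),
$$\mathbb EW_1(F_n,F)\le h+\int\mathbb E|S(x)-\mathbb ES(x)|\,dx\le h+\frac{\sigma}{\sqrt{nh}}\int\sqrt{p(x)}\,dx.$$

Now $p$ is the density of $\xi-hU$, where $U$ is uniform on $[0,1]$ and independent of $\xi$. Its second moment is $v^2+h^2/3$. By Cauchy–Schwarz,
$$\Big(\int\sqrt{p(x)}\,dx\Big)^2\le\int\frac{dx}{v^2+x^2}\int(v^2+x^2)\,p(x)\,dx=\frac\pi v\Big(2v^2+\frac{h^2}3\Big)\le9v.$$
Hence $\mathbb EW_1(F_n,F)\le h+3\sqrt{\sigma^2v/(nh)}=4h$. ∎

## 3. Proof of Theorem B

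**Lemma.** *Assume $\mathrm{LSI}(\sigma^2)$. Let $B\subset\mathbb R^n$ be a nonempty Borel set, and let $d(y)=\inf_{z\in B}|y-z|$. Then*
$$\mathbb P\{X\in B\}\le\exp\Big(-\frac{\mathbb E\,d(X)^2}{2\sigma^2}\Big).$$

*Proof.* We may assume $\mathbb P\{X\in B\}>0$. For $\lambda>0$ put $Z(\lambda)=\mathbb Ee^{-\lambda d(X)^2}$ and $K=-\log Z\ge0$. Since $d$ is 1-Lipschitz, the logarithmic Sobolev inequality for $g=e^{-\lambda d^2/2}$ gives
$$\lambda Z'-Z\log Z=\operatorname{Ent}\big(e^{-\lambda d(X)^2}\big)\le2\sigma^2\lambda^2\,\mathbb E\big[d(X)^2e^{-\lambda d(X)^2}\big]=-2\sigma^2\lambda^2Z'.$$
(The middle inequality holds for the mollifications of $d$, which are smooth and 1-Lipschitz. It passes to $d$ by bounded convergence.)

Dividing by $Z$ gives $K\le(\lambda+2\sigma^2\lambda^2)K'$. This says exactly that $(2\sigma^2+1/\lambda)K(\lambda)$ is nondecreasing. Also $1-Z\le K$ and $Z\ge\mathbb P\{X\in B\}$. So for $0<\varepsilon<\lambda$,
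$$\mathbb E\,\frac{1-e^{-\varepsilon d(X)^2}}\varepsilon\le\frac{K(\varepsilon)}\varepsilon\le\Big(2\sigma^2+\frac1\lambda\Big)K(\lambda)\le\Big(2\sigma^2+\frac1\lambda\Big)\log\frac1{\mathbb P\{X\in B\}}.$$
Let $\varepsilon\to0$, using Fatou's lemma, and let $\lambda\to\infty$. ∎

### The bound at one point

Put $u=G(x)+\Delta+r$ and $B=\{z:F_z(x)\ge u\}$. We may assume that $B$ is nonempty. For $z\in B$ and $h>0$,
$$\#\{i:|X_i-z_i|>h\}\ \ge\ \#\{i:z_i\le x\}-\#\{i:X_i\le x+h\}\ \ge\ n\big(u-F_n(x+h)\big).$$
Since $|X-z|^2=\int_0^\infty2h\,\#\{i:|X_i-z_i|>h\}\,dh$, it follows that
$$d(X)^2\ge n\int_0^{r/M}2h\,\big(u-F_n(x+h)\big)\,dh.$$
Take expectations and use $F(x+h)\le G(x)+\Delta+Mh$:
$$\mathbb E\,d(X)^2\ge n\int_0^{r/M}2h(r-Mh)\,dh=\frac{nr^3}{3M^2}=\frac{\sigma^2}3\Big(\frac r\beta\Big)^3.$$
The lemma gives (3) with the plus sign.

For the minus sign, take $u=G(x)-\Delta-r$ and $B=\{z:F_z(x)\le u\}$. The same count is now at least $n(F_n(x-h)-u)$. Its expectation is again at least $n(r-Mh)$, so the same computation applies.

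### The uniform bound

Put $D=\|F_n-G\|-\Delta$. The right side of (4) is continuous in $r$, so it suffices to bound $\mathbb P\{D>r\}$. Since $D\le1$, we may assume $r\le1$. Fix $0<s<r$. As $G$ is continuous, it maps the measure $dG$ to the uniform measure on $[0,1]$.

Suppose that $F_n(x_0)-G(x_0)>\Delta+r$ for some $x_0$. Then $G(x_0)<1-r$, so the set
$$\{x:G(x_0)<G(x)<G(x_0)+s\}$$
has $dG$-measure $s$. It lies to the right of $x_0$, so $F_n-G\ge\Delta+r-s$ on it. A negative deviation persists in the same way to the left of $x_0$. By Fubini's theorem and (3),
$$s\,\mathbb P\{D>r\}\le\int\mathbb P\{|F_n(x)-G(x)|\ge\Delta+r-s\}\,dG(x)\le2e^{-(r-s)^3/(6\beta^3)}.\tag{7}$$
The choice $s=r/2$ already proves the tail bound in (2), with $c=1/48$.

To obtain the constant $2/27$, note that a positive deviation in (7) requires $G(x)\le1-r+s$, and a negative one requires $G(x)\ge r-s$. So the factor $2$ in (7) can be replaced by $2(1-r+s)$. Take $s=r/27$. Since $(26/27)^3\ge8/9$ and $r(27-26r)\le8$,
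$$\mathbb P\{D>r\}\le\frac{2(27-26r)}r\,e^{-\frac4{27}(r/\beta)^3}\le\Big(\frac4r\,e^{-\frac2{27}(r/\beta)^3}\Big)^2.$$
A probability is at most its square root, so (4) follows.

### The mean

Put $L=\log(1+1/\beta)$ and $b=\beta L^{1/3}$. Since $L\ge1/(1+\beta)$, we have
$$e^{-L}=\frac{\beta}{1+\beta}\le\frac{\beta}{(1+\beta)^{1/3}}\le b.$$
Using $D\le1$ and (4) with $r=3b$,
$$\mathbb ED\le3b+\mathbb P\{D\ge3b\}\le3b+\frac4{3b}e^{-2L}\le\frac{13}3\,b.$$
This proves (5). ∎

## 4. Wigner matrices

Let $n\ge2$, and let $\Xi=(\xi_{jk}/\sqrt n)$ be a real symmetric $n\times n$ matrix. Assume that the $\xi_{jk}$, $j\le k$, are independent with mean $0$ and variance $1$. Let $X$ be the vector of ordered eigenvalues of $\Xi$, and let $G$ be the semicircle law of variance $1$. The following corollary contains [3, Theorem 1.3].

**Corollary C.** *If every $\xi_{jk}$ satisfies $\mathrm{PI}(\sigma^2)$, then*
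$$\mathbb EW_1(F_n,F)\le6(\sigma/n)^{2/3}\le6\sigma n^{-2/3}.$$
*If every $\xi_{jk}$ satisfies $\mathrm{LSI}(\sigma^2)$, then*
$$\mathbb E\|F_n-G\|\le5(\sigma/n)^{2/3}\log^{1/3}n+\|F-G\|.$$

*Proof.* As in [3], we use three textbook facts.

- $\mathrm{LSI}(\sigma^2)$ implies $\mathrm{PI}(\sigma^2)$ [8, Chapter 5]. Thus $\sigma^2\ge\operatorname{Var}\xi_{jk}=1$ in both cases.
- Each of the two inequalities passes to product measures with the same constant [8, Corollary 5.7].
- The Euclidean distance between the ordered spectra of two real symmetric matrices is at most their Hilbert–Schmidt distance (the Hoffman–Wielandt inequality).

By the third fact, the map $(\xi_{jk})_{j\le k}\mapsto X$ is $\sqrt{2/n}$-Lipschitz. Mollifying this map and using the chain rule shows that $X$ satisfies $\mathrm{PI}(2\sigma^2/n)$, respectively $\mathrm{LSI}(2\sigma^2/n)$.

The distribution $F$ has mean $\frac1n\mathbb E\operatorname{tr}\Xi=0$ and variance $\frac1n\mathbb E\operatorname{tr}\Xi^2=1$. Theorem A gives $\mathbb EW_1(F_n,F)\le4(2\sigma^2/n^2)^{1/3}$, which proves the first claim.

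For the second, $M=1/\pi$ and $\beta^3=2\sigma^2/(\pi n)^2$. Hence $1+1/\beta\le1+2n\le n^3$, and so $\beta^3\log(1+1/\beta)\le(\sigma/n)^2\log n$. Now apply (5). ∎

The deduction in [3] also needs a bound on the expected extreme eigenvalues, in order to control $A$. Here the identity $v=1$ replaces that bound.

## 5. Two remarks

**Theorem A is sharp up to its constant.** Let $n=km$, and let $U_1,\dots,U_m$ be independent and uniform on $[0,1]$. Let $X$ list each of the numbers $j-1+U_j$ exactly $k$ times. This interpolates between Examples 1 and 2 of [3].

The uniform law on $[0,1]$ satisfies $\mathrm{PI}(1/\pi^2)$, so $X$ satisfies $\mathrm{PI}(k/\pi^2)$. The distribution $F$ is uniform on $[0,m]$, so $v=m/\sqrt{12}$. For all $k$ and $m$,
$$\mathbb EW_1(F_n,F)=\int_0^12t(1-t)\,dt=\frac13>\big(\pi^2\sqrt{12}\big)^{-1/3}=\Big(\frac{\sigma^2v}n\Big)^{1/3}.$$
Thus the constant $4$ in the first bound of Theorem A cannot be replaced by $1$.

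**Gaussian concentration suffices for (2).** Suppose only that
$$\mathbb P\{|g(X)-\mathbb Eg(X)|\ge t\}\le2e^{-t^2/(2\sigma^2)}$$
for all 1-Lipschitz $g$ and all $t\ge0$. Taking $g=d$ gives $\operatorname{Var}d(X)\le4\sigma^2$ and $\mathbb P\{X\in B\}\le2e^{-(\mathbb Ed(X))^2/(2\sigma^2)}$. So the lemma holds with an extra factor $2e^2<16$.

For $r\le1$, the argument for (7) with $s=r/2$ then gives $\mathbb P\{D>r\}\le(4/r)^3e^{-(r/\beta)^3/48}$. Taking cube roots yields the tail bound in (2) with $c=1/144$. The bound on the mean follows as before, with $r=(2/c)^{1/3}b$.
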